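\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\E}{\mathbb E}

\title[A short proof at the one-third threshold]{A Short Proof for the Duke--Erd\H{o}s--R\"odl Problem at the One-Third Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a graph has \(n\) vertices and at least \(n^2/k\) edges, where \(k\le n^{1/3}\). Li proved that it has a subgraph with \(\Omega(n^2/k^3)\) edges, any two of which lie on a cycle of length at most \(6\) in that subgraph, and a subgraph with \(\Omega(n^2/k^2)\) edges having the same property for length at most \(8\). We give a short proof. Both subgraphs are unions of \(4\)-cycles through one vertex. The larger one is found by ordering the vertices at random, and the required cycles come from the fact that any two edges of a \(2\)-connected graph lie on a common cycle. The proof gives explicit constants, and the constant it gives for length \(8\) is asymptotically optimal when \(k=o(n^{1/3})\).
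\end{abstract}

\maketitle

\section{Introduction}

How large a subgraph can one find, in a graph of given density, such that any two of its edges are joined by a short cycle? The question goes back to Duke and Erd\H{o}s \cite{DuEr82} and to Duke, Erd\H{o}s, and R\"odl \cite{DER84}. For graphs with \(n\) vertices and \(n^{2-\beta}\) edges, the second of these papers showed that the answer for cycles of length at most \(6\) has order \(n^{2-3\beta}\) when \(0<\beta<1/2\). It also asked whether length at most \(8\) allows order \(n^{2-2\beta}\) for small \(\beta\). The constant-density case was settled in \cite{DER91} using the regularity lemma. Fox and Sudakov \cite{FoxSudakov08} gave a positive answer for \(\beta<1/5\), with adjacent edges moreover lying on cycles of length at most \(6\). Without this extra requirement, Li \cite{Li26} recently reached \(\beta\le1/3\).

Here we give a shorter proof of Li's theorem. Graphs are finite and simple, and cycles have no repeated vertices. We use the terminology of \cite{Li26}.

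\begin{definition}[Internal connectedness]
Call a graph \(H\) \emph{internally \(C_{\le \ell}\)-connected} if, for any two distinct edges of \(H\), some cycle in \(H\) of length at most \(\ell\) passes through both.
\end{definition}

The following is \cite[Theorem 1.1]{Li26}, with explicit constants.

\begin{theorem}[Internal cores for \(k\le n^{1/3}\)]\label{thm:main}
Let \(n\ge64\) and \(1\le k\le n^{1/3}\). Every \(n\)-vertex graph with at least \(n^2/k\) edges has an internally \(C_{\le6}\)-connected subgraph \(H_6\) and an internally \(C_{\le8}\)-connected subgraph \(H_8\) with
\[
        e(H_6)\ge \frac{2n^2}{k^3},
        \qquad
        e(H_8)\ge \frac{n^2}{2k^2}.
\]
In particular, taking \(k=n^\beta\) with \(0<\beta\le1/3\) gives \(\Omega(n^{2-3\beta})\) and \(\Omega(n^{2-2\beta})\) edges, respectively.
\end{theorem}

The shape of the construction is due to Li. One fixes a centre \(w\), chooses a set of \emph{anchors} in \(N(w)\) no two of which have small codegree, and builds the subgraph from \(4\)-cycles through \(w\) and an anchor. The idea of averaging over \(w\) to control bad pairs in \(N(w)\) is a form of dependent random choice, used for this problem in \cite{FoxSudakov08}. The \(C_{\le6}\) bound is the known result of \cite{DER84}, and we obtain it by a standard count of \(4\)-cycles through an edge, as in \cite[Section 3]{Li26}.

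The simplification has two sources. First, we keep \emph{all} the \(4\)-cycles that use an edge from \(w\) to an anchor. Any two edges then lie in a \(2\)-connected subgraph on at most eight vertices, which removes the case analysis in Li's routing lemmas. Second, we choose the anchors by the random-ordering rule from the well-known proof of the Caro--Wei bound on the independence number (see \cite{AlonSpencer}). One expectation, summed over all centres, then replaces the degree thresholds and the second-moment hitting lemma of \cite{Li26}. There is also no need to pass to a bipartite subgraph or to one of large minimum degree.

We deduce Theorem~\ref{thm:main} from two inequalities that hold at every density.

\begin{theorem}[Average-degree form]\label{thm:degree}
Every \(n\)-vertex graph of average degree \(d\ge1\) has an internally \(C_{\le8}\)-connected subgraph \(H_8\) and an internally \(C_{\le6}\)-connected subgraph \(H_6\) with
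\[
        e(H_8)\ge \frac{d(d-1)}2-n\sqrt d,
        \qquad
        e(H_6)\ge \frac{d-1}{2}\left(\frac{d(d-1)}{n}-1\right).
\]
\end{theorem}

Li's paper also has two complementary results on the variant in which adjacent edges must lie on a \(4\)-cycle. They are independent of Theorem~\ref{thm:main}, and we do not treat them here.

\section{Internal cores from four-cycles through one vertex}

Fix an \(n\)-vertex graph \(G\) of average degree \(d\ge1\), and write \(\codeg(u,v)=|N(u)\cap N(v)|\). For a vertex \(w\) and a set \(S\subseteq N(w)\), let \(H(w,S)\) be the subgraph on \(V(G)\) formed by all \(4\)-cycles of \(G\) that contain an edge \(ws\) with \(s\in S\). Both cores will have this form.

\subsection{Two-paths and bad pairs}

A \emph{two-path} is an ordered triple \((w,s,a)\) of distinct vertices with \(ws,sa\in E(G)\). By convexity, the number \(P\) of two-paths satisfies
\begin{equation}\label{eq:paths}
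        P=\sum_{w\ne a}\codeg(w,a)=\sum_s\deg(s)(\deg(s)-1)\ge nd(d-1).
\end{equation}
Here and below, sums over \(w\ne a\) run over ordered pairs. For \(s\in N(w)\), define the set of \emph{bad partners} of \(s\) at \(w\), and its size, by
\[
        R(w,s)=\{t\ne s: N(s)\cap N(t)=\{w\}\},
        \qquad
        r(w,s)=|R(w,s)|.
\]

\begin{lemma}[Two sums]\label{lem:sums}
With both sums taken over all two-paths,
\[
        \sum_{(w,s,a)}\frac1{\codeg(w,a)}\le n^2,
        \qquad
        \sum_{(w,s,a)}r(w,s)\le dn^2.
\]
\end{lemma}

\begin{proof}
Each pair \((w,a)\) contributes \(0\) or \(1\) to the first sum. For fixed \(s\), the sets \(R(w,s)\) with \(w\in N(s)\) are disjoint, so \(\sum_{w\in N(s)}r(w,s)\le n\). There are at most \(\deg(s)\) choices for \(a\), so the second sum is at most \(n\sum_s\deg(s)=dn^2\).
\end{proof}

\subsection{Anchors from a random ordering}

Order \(V(G)\) uniformly at random. The set of anchors of a vertex \(w\) is
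\[
        S_w=\{s\in N(w): s\text{ precedes every vertex of }R(w,s)\}.
\]
Any two distinct anchors of \(w\) have a common neighbour other than \(w\), since otherwise each would precede the other.

\begin{lemma}[Hitting probability]\label{lem:hit}
For every vertex \(w\) and every \(X\subseteq N(w)\),
\[
        \Pr(X\cap S_w\ne\varnothing)\ge\sum_{s\in X}\frac1{|X|+r(w,s)}.
\]
\end{lemma}

\begin{proof}
For \(s\in X\), consider the event that \(s\) is the first vertex of \(X\cup R(w,s)\). It has probability at least \(1/(|X|+r(w,s))\), and it implies \(s\in S_w\). These events are disjoint, because \(X\) has only one first vertex.
\end{proof}

\subsection{The routing lemma}

We use two textbook facts. The union of two \(2\)-connected graphs that share an edge is \(2\)-connected, since deleting any vertex leaves two connected graphs that still meet. Also, any two edges of a \(2\)-connected graph lie on a common cycle \cite[Section 3.2]{BondyMurty}; this follows by subdividing both edges and applying Menger's theorem to the two new vertices.

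\begin{lemma}[Routing]\label{lem:routing}
Let \(S\subseteq N(w)\), and suppose that any two distinct vertices of \(S\) have a common neighbour other than \(w\). Then \(H(w,S)\) is internally \(C_{\le8}\)-connected. If \(|S|=1\), it is internally \(C_{\le6}\)-connected.
\end{lemma}

\begin{proof}
Take two distinct edges of \(H(w,S)\). They lie on \(4\)-cycles \(C\) and \(C'\) containing \(ws\) and \(wt\), respectively, for some \(s,t\in S\). If \(s=t\), put \(U=C\cup C'\). This graph has at most \(4+2=6\) vertices.

If \(s\ne t\), let \(y\ne w\) be a common neighbour of \(s\) and \(t\). The \(4\)-cycle \(C''=wsytw\) contains \(ws\), so it lies in \(H(w,S)\). It shares \(ws\) with \(C\) and \(wt\) with \(C'\). Put \(U=C''\cup C\cup C'\), which has at most \(4+2+2=8\) vertices.

In both cases \(U\) is a \(2\)-connected subgraph of \(H(w,S)\) containing the two edges. They therefore lie on a cycle of \(U\), and its length is at most \(|V(U)|\).
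\end{proof}

\subsection{The \texorpdfstring{\(C_{\le8}\)}{C<=8} core}

Put \(H_w=H(w,S_w)\). By Lemma~\ref{lem:routing}, \(H_w\) is internally \(C_{\le8}\)-connected for every \(w\) and every ordering. It remains to count its edges.

Fix \(a\ne w\), and put \(X=N(w)\cap N(a)\) and \(c=|X|=\codeg(w,a)\). Suppose first that \(c\ge2\). If \(X\) contains an anchor \(s\in S_w\), then the \(4\)-cycles \(wsabw\) with \(b\in X\setminus\{s\}\) show that all \(c\) edges from \(a\) to \(X\) belong to \(H_w\). Lemma~\ref{lem:hit} therefore gives
\begin{equation}\label{eq:key}
        \E\deg_{H_w}(a)\ge\sum_{s\in X}\frac{c}{c+r(w,s)}.
\end{equation}
For every \(r\ge0\) we have
\[
        \frac{c}{c+r}\ge1-\frac r{\sqrt d}-\frac{\sqrt d}{c}.
\]
Indeed, the right side is negative if \(r\ge\sqrt d\), and otherwise \(c/(c+r)\ge 1-r/c\ge1-\sqrt d/c\). Hence
\[
        \E\deg_{H_w}(a)\ge\sum_{s\in X}\left(1-\frac{r(w,s)}{\sqrt d}-\frac{\sqrt d}{\codeg(w,a)}\right).
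\]
This also holds when \(c\le1\), as the right side is then at most \(0\).

Summing over all pairs \(w\ne a\) turns the right side into a sum over all two-paths. By Lemma~\ref{lem:sums} and \eqref{eq:paths},
\[
        2\sum_w\E\,e(H_w)\ge P-\frac{dn^2}{\sqrt d}-n^2\sqrt d\ge nd(d-1)-2n^2\sqrt d.
\]
So some centre \(w\) and some ordering give \(e(H_w)\ge d(d-1)/2-n\sqrt d\). This is the first bound of Theorem~\ref{thm:degree}.

\subsection{The \texorpdfstring{\(C_{\le6}\)}{C<=6} core}

We may assume that \(d(d-1)>n\), since otherwise the second bound of Theorem~\ref{thm:degree} is trivial. By Cauchy--Schwarz and \eqref{eq:paths}, the number of quadruples \((w,s,a,b)\) for which \(wsabw\) is a \(4\)-cycle equals
\[
        \sum_{w\ne a}\codeg(w,a)\bigl(\codeg(w,a)-1\bigr)
        \ge \frac{P^2}{n^2}-P
        \ge nd(d-1)\left(\frac{d(d-1)}n-1\right).
\]
There are \(nd\) ordered pairs \((w,s)\) of adjacent vertices, so one of them is completed by at least \((d-1)(d(d-1)/n-1)\) pairs \((a,b)\). Each such \(ab\) is an edge of \(H_6=H(w,\{s\})\), and each edge arises at most twice. By Lemma~\ref{lem:routing}, \(H_6\) is internally \(C_{\le6}\)-connected. This proves Theorem~\ref{thm:degree}.

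\begin{proof}[Proof of Theorem~\ref{thm:main}]
The average degree satisfies \(d\ge2n/k\ge2n^{2/3}\). Since \(n\ge64\), it follows that \(d\ge32\), \(d^2/n\ge16\), and \(n\sqrt d\le d^2/\sqrt8\). Theorem~\ref{thm:degree} now gives
\begin{align*}
        e(H_8)&\ge\left(\frac12-\frac1{64}-\frac1{\sqrt8}\right)d^2\ge\frac{d^2}8\ge\frac{n^2}{2k^2},\\
        e(H_6)&\ge\frac12\cdot\frac{31}{32}\left(\frac{31}{32}-\frac1{16}\right)\frac{d^3}{n}\ge\frac{d^3}{4n}\ge\frac{2n^2}{k^3}.\qedhere
\end{align*}
\end{proof}

\section{Concluding remarks}

When \(d/n^{2/3}\to\infty\), Theorem~\ref{thm:degree} gives \(e(H_8)\ge(1/2-o(1))d^2\). The constant \(1/2\) cannot be improved: in a disjoint union of copies of \(K_{d+1}\), no component has more than \(d(d+1)/2\) edges.

The method does not depend on a favourable constant at \(k=n^{1/3}\). Suppose only that \(d\ge4\sqrt n\). By Lemma~\ref{lem:sums}, Markov's inequality and \eqref{eq:paths}, at least half of all two-paths satisfy both
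\[
        \codeg(w,a)\ge\frac{d(d-1)}{4n}\ge2
        \qquad\text{and}\qquad
        r(w,s)\le\frac{4n}{d-1}.
\]
Each of these contributes \(\Omega(\min\{1,d^3/n^2\})\) to the right side of \eqref{eq:key}. Summing as before gives an internally \(C_{\le8}\)-connected subgraph with \(\Omega(\min\{d^2,d^5/n^2\})\) edges. In particular, the order \(n^2/k^2\) persists for \(k=O(n^{1/3})\). This argument does not decide whether it persists for \(k=n^\beta\) with \(1/3<\beta<1/2\).

\end{document}
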